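\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Exact dimensional fragility: a continuum of universality classes that share the one--dimensional Kardar--Parisi--Zhang equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a family of growth equations, labelled by an exponent $0<\mu<2$, with the symmetries, surface tension and white noise of the Kardar--Parisi--Zhang (KPZ) equation. On one--dimensional substrates every member is the KPZ equation itself. We prove that in every dimension $d\geq2$, at any coupling strength, the steady state is Gaussian and the dynamic exponent is $z=\mu$. For $1\leq\mu<2$ we also prove that the stationary dynamics converges to a fractional Edwards--Wilkinson equation, whose damping is generated by the nonlinearity. Dimensional fragility of the KPZ class, previously inferred from simulations and perturbation theory, thus holds exactly and requires no morphological instability.
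\end{abstract}

\maketitle

A continuum description of a scale--invariant system is usually chosen by listing its symmetries and conservation laws and keeping the lowest order terms that they allow. For a growing interface of height $h(\bx,t)$ over a $d$--dimensional substrate, this leads to the Kardar--Parisi--Zhang (KPZ) equation \cite{kpz}
\begin{equation}
\partial_t h=\nu\nabla^2h+\frac{\lambda}{2}(\nabla h)^2+\eta ,
\label{kpz}
\end{equation}
where $\nu>0$ and $\eta$ is centered Gaussian white noise of variance $2D$. For $d=1$ its roughness and dynamic exponents, $\alpha=1/2$ and $z=3/2$, and its limit distributions are known exactly \cite{exact,bqs,fp}, and have been measured in experiments \cite{takeuchi}. For $d=2$, simulations give $\alpha\approx0.39$ and $z\approx1.61$ \cite{kelling}.

It is tempting to assume that a system which is in the KPZ class for $d=1$ stays in it for $d=2$. Nicoli, Cuerno and Castro \cite{ncc} gave numerical evidence to the contrary, and called the effect dimensional fragility. They simulated Eq.\ \ref{kpz} with the unstable dispersion relation $\nu k^\mu-{\cal K}k^2$ \cite{ncc09}, finding for $\mu=3/2$ KPZ statistics in $d=1$ and non--KPZ exponents in $d=2$. A similar effect had been seen in conserved lattice models \cite{dassarma}. More recently, Jana, Haldar and Basu \cite{jhb} added to Eq.\ \ref{kpz} a non--local nonlinearity that merely shifts $\lambda$ in $d=1$. Their one--loop analysis predicts, for a range of couplings in $d=2$, logarithmic roughness and $z=2$ up to logarithms. Proofs of Gaussian scaling at arbitrary coupling are available for Burgers equations in $d\geq2$ \cite{cgt,cmt}, but those equations single out a spatial direction, and so lack the KPZ symmetries.

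In this work we prove dimensional fragility for a family of equations that has all of these symmetries. The result covers every $d\geq2$ and every coupling strength. It yields the exponents and, for $1\leq\mu<2$, the full stationary space--time statistics. It also shows that the single one--dimensional class splits into a continuum of classes, with any dynamic exponent between 0 and 2.

The construction uses the Monge--Amp\`ere bracket
\[
[a,b]=\nabla^2a\,\nabla^2b-\sum_{i,j}\partial_i\partial_ja\,\partial_i\partial_jb ,
\]
which is familiar from geometric growth models \cite{escudero}. For $d=2$, $[h,h]$ is twice the Gaussian curvature in the small slope approximation. Let $|\nabla|=(-\nabla^2)^{1/2}$, $\chi=|\nabla|h$ and $F=|\nabla|^{\mu/2-2}$, with $0<\mu<2$. We study
\begin{align}
\partial_t h={}&\nu\nabla^2h+\frac{\lambda}{2}(\nabla h)^2+\eta+\frac{\lambda}{3}\nabla^{-2}[h,h]\nonumber\\
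&+g\,|\nabla|^{-1}\big(F[\chi,\chi]-[F\chi,\chi]\big).
\label{model}
\end{align}
For $g=0$ this is the achiral equation of \cite{jhb} with its two couplings set equal. The last term is responsible for the new classes.

We work in a periodic box of side $L$ and volume $V=L^d$, with $h=V^{-1/2}\sum_\bk h_\bk e^{i\bk\cdot\bx}$. As in a spectral integration scheme, only modes with $k=|\bk|\leq\Lambda$ are kept. The mean height evolves as in Eq.\ \ref{kpz} and does not act on the other modes, so we subtract it. Then
\[
\partial_th_\bk=-\nu k^2h_\bk+V^{-1/2}\sum_{\bp+\bq=\bk}U(\bp,\bq)\,h_\bp h_\bq+\eta_\bk ,
\]
where, with $\cA=|\bp\wedge\bq|^2=p^2q^2-(\bp\cdot\bq)^2$ and $f(k)=k^{\mu/2-2}$,
\begin{align}
U={}&-\frac{\lambda}{2}\bp\cdot\bq-\frac{\lambda\cA}{3k^2}\nonumber\\
&+g\,\frac{pq}{k}\,\cA\Big[f(k)-\frac{f(p)+f(q)}{2}\Big].
\label{U}
\end{align}

Equation \ref{model} is non--conserved, isotropic, and invariant under reflections of $\bx$ and shifts of $h$. It breaks the up--down symmetry. It is also Galilean invariant, since the added terms depend only on the second derivatives of $h$. Accordingly, $U=-(\lambda/2)\bp\cdot\bq+O(p^{1+\mu/2})$ as $p\to0$. These are the symmetries listed in \cite{ncc}. No coefficient depends on $d$, and all modes are linearly stable.

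For $d=1$ the bracket vanishes identically, so Eq.\ \ref{model} coincides term by term with Eq.\ \ref{kpz}, for every $g$, $\mu$ and $\Lambda$. Hence it inherits the exact results for the continuum (Cole--Hopf) solution on the line. In the stationary state the height variance grows as $t^{2/3}$ \cite{bqs}. From a flat initial condition, the centered height divided by $t^{1/3}$ converges on distances of order $t^{2/3}$, up to scale factors, to the Airy$_1$ process, whose one--point law is the GOE Tracy--Widom distribution \cite{fp}.

For $d\geq2$ the behavior is different. Fix any $\nu,D,\Lambda>0$, any $\lambda$, and any $g\neq0$, and put $\sigma^2=D/\nu$. Below, $c$ and $C$ denote positive constants that may depend on these parameters, on $\mu$ and on $d$, but on nothing else unless stated. We prove three statements.

(i) For every $L$ and every initial profile, including the flat one, the law of $h$ converges as $t\to\infty$ to the centered Gaussian law with
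\begin{equation}
\langle h_\bk h_{\bk'}^*\rangle=\delta_{\bk\bk'}\,\sigma^2/k^2 .
\label{gff}
\end{equation}
Thus $\alpha=(2-d)/2$. The saturated squared roughness is $(\sigma^2/2\pi)\ln(\Lambda L)+O(1)$ for $d=2$, and is bounded for $d\geq3$.

(ii) In the steady state, let $\rho(\bk,t)=\langle h_\bk(t)h_\bk^*(0)\rangle/\langle|h_\bk|^2\rangle$, which is real by reflection symmetry, and let $\hat\rho(\bk,s)=\int_0^\infty e^{-st}\rho(\bk,t)\,dt$. For all $L$, $\bk$ and $0<s\leq1$,
\begin{equation}
\frac{1}{s+Ck^\mu}\leq\hat\rho(\bk,s)\leq\frac{1}{s+ck^\mu}.
\label{bounds}
\end{equation}
The correlation time of mode $\bk$ is therefore of exact order $k^{-\mu}$, so that $z=\mu$.

(iii) Let $1\leq\mu<2$. In the steady state, as $L\to\infty$, any finite set of Fourier coefficients of $H(\bx,\tau)=L^{(d-2)/2}h(L\bx,L^\mu\tau)$, at any finite set of times, converges in law to that of the stationary solution of
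\begin{equation}
\partial_\tau H_\bn=-\nu_*\kappa^\mu H_\bn+\sqrt{2\nu_*\sigma^2\kappa^{\mu-2}}\;\xi_\bn .
\label{limit}
\end{equation}
Here $\bn\in\mathbb{Z}^d\setminus\{0\}$, $\kappa=2\pi|\bn|$, the $\xi_\bn$ are the modes of a unit space--time white noise, and $0<\nu_*<\infty$ does not depend on $\bn$.

\begin{table}[t!]
\centering
\begin{tabular}{l|cl}
\hline\hline
Equation & $(\alpha,z)$ for $d=2$ & Evidence\\
\hline
KPZ \cite{kelling} & $(0.39,1.61)$ & numerical\\
Ref.\ \cite{ncc}, $3/2\leq\mu<1.61$ & $(2-\mu,\mu)$ & numerical\\
Ref.\ \cite{jhb}, stable regime & $(0,2)$ & one loop\\
Eq.\ \ref{model}, $0<\mu<2$ & $(0,\mu)$ & proof\\
\hline\hline
\end{tabular}
\caption{Two--dimensional exponents of equations that have the KPZ symmetries and display KPZ scaling for $d=1$.}
\label{tab}
\end{table}

Table \ref{tab} compares these results with earlier ones. To prove (i) we show that the nonlinearity preserves the Gaussian weight of the linear equation, a strategy developed for local equations by da Silveira and Kardar \cite{silveira}. The variables $u_\bk=kh_\bk/\sigma$ obey
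\[
\dot u_\bk=-\nu k^2u_\bk+V^{-1/2}\!\!\sum_{\bp+\bq=\bk}\!\!\Gamma(\bp,\bq)u_\bp u_\bq+\sqrt{2\nu}\,k\,\xi_\bk ,
\]
with
\begin{align}
\Gamma={}&-\frac{\sigma\lambda}{kpq}\Big(\frac{k^2\,\bp\cdot\bq}{2}+\frac{\cA}{3}\Big)\nonumber\\
&+\sigma g\,\cA\Big[f(k)-\frac{f(p)+f(q)}{2}\Big].
\label{Gamma}
\end{align}
We set $\Gamma=0$ unless $0<p,q,k\leq\Lambda$.

For $\bp+\bq+\mathbf{r}=0$, write $a_1=\bp\cdot\bq$, $a_2=\bq\cdot\mathbf{r}$ and $a_3=\mathbf{r}\cdot\bp$. Then $r^2=-a_2-a_3$, and cyclically, while $\cA=a_1a_2+a_2a_3+a_3a_1$ is the same for the three pairs. The cyclic sum of $r^2\,\bp\cdot\bq$ is thus $-2\cA$, and the cyclic sum of each line of Eq.\ \ref{Gamma} vanishes:
\[
\Gamma(\bp,\bq)+\Gamma(\bq,\mathbf{r})+\Gamma(\mathbf{r},\bp)=0 .
\]
Hence the quadratic drift conserves $E=\sum_\bk|u_\bk|^2$. It also conserves phase space volume, because its $\bk$ component does not contain $u_\bk$. So it preserves the weight $e^{-E/2}$, as does the linear part.

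Moreover, $E$ has drift $-2\nu\sum_\bk k^2(|u_\bk|^2-1)$, which excludes blow--up and keeps all moments bounded in time. The process is a finite--dimensional nondegenerate diffusion, so it converges to its invariant law from any starting point \cite{khas}. This proves (i).

The dynamical statements rest on two properties of $\Gamma$. The first line of Eq.\ \ref{Gamma} is at most $Ck$ in modulus, as $\cA=|\bk\wedge\bp|\,|\bk\wedge\bq|\leq k^2pq$. For the second line, let $\ell=\min(k,p,q)$. Then $\cA\leq\ell^2(p+q)^2$, and the square bracket is at most $f(\ell)$ in modulus. Therefore
\begin{equation}
|\Gamma|\leq C\big[k+k^{\mu/2}(p^2+q^2)\big]\leq Ck^{\mu/2}.
\label{point}
\end{equation}
Since $p^2+q^2\geq\max(k^2/2,p^2)\geq k^{2-\mu}p^\mu/2$, it follows that
\begin{equation}
\frac{\Gamma^2}{p^2+q^2}\leq\frac{Ck^\mu}{p^\mu},\qquad
\frac1V\sum_{\bp+\bq=\bk}\frac{\Gamma^2}{p^2+q^2}\leq Ck^\mu ,
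\label{key}
\end{equation}
where the sum is controlled because $\mu<2\leq d$. Second, for $k\to0$ with $\be=\bk/k$, and $p$ in a compact subset of $(0,\Lambda)$,
\begin{equation}
\Gamma(\bp,\bk-\bp)=\sigma g\,k^{\mu/2}\,|\be\wedge\bp|^2+O(k).
\label{soft}
\end{equation}
Physically, short wavelength curvature fluctuations drive a long mode with amplitude $k^{\mu/2}$. As the steady state is fixed, this forcing must come with a damping of order $k^\mu$.

To make this precise we expand observables in Wick polynomials, as in \cite{lqsy,cgt}. A symmetric kernel $\varphi(\bp_1,\dots,\bp_n)$ of degree $n$ and total momentum $\bk$ stands for
\[
(n!\,V^{n-1})^{-1/2}\sum_{\bp_1+\dots+\bp_n=\bk}\varphi\;{:}\,u_{\bp_1}\cdots u_{\bp_n}{:}\, .
\]
Its mean square is $\|\varphi\|^2=V^{1-n}\sum|\varphi|^2$, and different degrees are orthogonal. We write $(\cdot,\cdot)$ for the scalar product, and $\|\varphi\|_X^2=(\varphi,X\varphi)$. Two multiplication operators will be needed,
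\[
S=\nu\sum_ip_i^2,\qquad T=\sum_ip_i^\mu .
\]

The generator of the process is $-S+A$, where $A$ is the derivative along the quadratic drift. By the proof of (i), $A$ is antisymmetric. It changes the parity of the degree and raises the degree by at most one, so $A=A_+-A_+^\dagger$, with $A_+$ its raising part. Reading off the leading monomials gives
\begin{align*}
A_+\varphi&=\frac{2}{\sqrt{n+1}}\sum_{i<j}\Gamma(\bp_i,\bp_j)\,\varphi(\bp_i+\bp_j,\dots),\\
A_+^\dagger\psi&=\frac{\sqrt{n+1}}{V}\sum_{i=1}^n\sum_{\bp+\bq=\bp_i}\Gamma(\bp,\bq)\,\psi(\bp,\bq,\dots),
\end{align*}
for $\varphi$ of degree $n$ and $\psi$ of degree $n+1$. The dots denote the remaining momenta.

By symmetry,
\[
(\psi,A_+\varphi)=\frac{n\sqrt{n+1}}{V^{n}}\sum\psi^*\,\Gamma(\bp_1,\bp_2)\,\varphi(\bp_1+\bp_2,\dots).
\]
Apply the Cauchy--Schwarz inequality to $V^{-n}\sum$ with weight $p_1^2+p_2^2$. The two resulting factors are $2\|\psi\|_S^2/[\nu(n+1)]$ and, by Eq.\ \ref{key}, at most $C\|\varphi\|_T^2/n$. Thus
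\begin{equation}
|(\psi,A_+\varphi)|\leq C\sqrt n\,\|\psi\|_S\,\|\varphi\|_T .
\label{star}
\end{equation}
The same holds with $\Gamma$ replaced by $|\Gamma|$.

We now prove (ii), by the variational method of \cite{lqsy}. Write $u=u_\bk$, $K=s+S$ and $X=(K-A)^{-1}u$, so that $\hat\rho=(u,X)$. Antisymmetry of $A$ gives $\hat\rho=\|X\|_K^2$. (To justify the integration by parts, insert a smooth cutoff in $E$, which commutes with $A$, and then remove it.) For every polynomial $\varphi$,
\begin{equation}
((K+A)\varphi,X)=(\varphi,u).
\label{weak}
\end{equation}
Taking $\varphi=u$, the Cauchy--Schwarz inequality and Eq.\ \ref{key} yield
\[
1\leq\big(s+\nu k^2+\|A_+u\|_{K^{-1}}^2\big)\,\hat\rho\leq(s+Ck^\mu)\,\hat\rho .
\]
This is the lower bound.

For the upper bound let $\gamma=\|A_+u\|$, and take $\varphi=-xA_+u/\gamma$ with $x$ real, or $\varphi=0$ if $\gamma=0$. This has degree two, so Eq.\ \ref{weak} gives $\hat\rho=(u-(K+A)\varphi,X)$. Hence $\hat\rho\leq\|u-(K+A)\varphi\|_{K^{-1}}^2$. Separating degrees one, two and three,
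\begin{align*}
\hat\rho&\leq\frac{(1-x\gamma)^2}{s+\nu k^2}+\|\varphi\|_K^2+\|A_+\varphi\|_{K^{-1}}^2\\
&\leq\frac{(1-x\gamma)^2}{s+\nu k^2}+Cx^2 .
\end{align*}
In the last step we used Eq.\ \ref{star}, and the boundedness of $K$ and $T$ in degree two. Minimizing over $x$ gives $\hat\rho\leq1/(s+\nu k^2+\gamma^2/C)$.

For small $k$, which forces $L$ to be large, Eq.\ \ref{soft} shows that $\gamma^2=2V^{-1}\sum\Gamma^2\geq ck^\mu$. For all other $k$ we have $\nu k^2\geq ck^\mu$. This proves (ii).

For (iii) we must show that the force exerted by the short modes becomes, at long times, friction plus white noise. We follow the scheme of Landim and Yau \cite{ly}, and approximate this force by the generator acting on a polynomial. The criterion used for the approximation is a form of the relaxed sector condition \cite{htv}. The new difficulty is that the usual graded bound, namely Eq.\ \ref{star} with $S$ in place of $T$, fails here at small momenta.

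Consider first infinite volume and zero total momentum. Kernels are now real symmetric functions on
\[
\Omega_n=\{\bp_1+\dots+\bp_n=0,\ p_i\leq\Lambda\},\qquad n\geq2 .
\]
Each $V^{-1}\sum_\bp$ becomes $\int d^dp/(2\pi)^d$, and $A_+^\dagger$ is set to zero in degree two. Equations \ref{key} and \ref{star} remain valid. Let $\cal C$ be the set of finite sequences of continuous kernels. For $\varphi\in\cal C$, Eq.\ \ref{point} bounds $|(S-A)\varphi|^2$ by a multiple of $T$. Since $T/S$ is integrable on each $\Omega_n$, we have $\|(S-A)\varphi\|_{S^{-1}}<\infty$.

{\em We claim that, for $1\leq\mu<2$, the set $(S-A){\cal C}$ is dense in the norm $\|\cdot\|_{S^{-1}}$.} By duality, it suffices to show that $w=0$ whenever $\sum_n\|w_n\|_S^2<\infty$ and $(w,(S-A)\varphi)=0$ for all $\varphi\in\cal C$. Such a $w$ satisfies, almost everywhere on $\Omega_n$,
\begin{equation}
Sw_n+A_+w_{n-1}-A_+^\dagger w_{n+1}=0,\qquad w_1=0 .
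\label{null}
\end{equation}
Indeed, all three terms are integrable, by Eqs.\ \ref{point} and \ref{star} and the integrability of $T/S$, and their sum vanishes against continuous kernels. Put $m_n^2=\sum_{j=n}^{n+2}\|w_j\|_S^2$. The main step is to deduce from Eq.\ \ref{null} that
\begin{equation}
\|w_n\|_T\leq C\sqrt n\;m_n .
\label{dressed}
\end{equation}

Fix a small $\delta>0$, independent of $n$. H\"older's inequality gives $T\leq n^{1-\mu/2}(S/\nu)^{\mu/2}$. Where $T>\delta$, this implies $T\leq Cn^{2/\mu-1}S\leq CnS$, because $\mu\geq1$. So Eq.\ \ref{dressed} holds for that part of $w_n$.

For the remaining part, let $y$ be the restriction of $w_n$ to $\epsilon\leq T\leq\delta$, which is square integrable. Call a momentum hard if its modulus exceeds $\Lambda/2$. For small $\delta$, no momentum in the support of $y$ is hard. Define $v$ by the formula for $A_+y$, keeping only those terms in which $\bp_i$ and $\bp_j$ are both hard. Each configuration in the support of $v$ has exactly two hard momenta, so these terms have disjoint supports. Therefore $\|v\|^2=2(y,\sum_i\omega(\bp_i)y)$, where $\omega(\bk)$ is the integral of $\Gamma^2(\bp,\bk-\bp)$ over hard pairs. By Eqs.\ \ref{point} and \ref{soft}, for small $\delta$,
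\begin{equation}
c\,\|y\|_T\leq\|v\|\leq C\,\|y\|_T .
\label{vy}
\end{equation}
On the support of $v$ we have $T\leq\delta+2\Lambda^\mu$, and hence also $S\leq C$.

Now evaluate $A_+w_n$ on the support of $v$. The term that merges the two hard momenta is $v$ itself. Any other merger leaves a hard momentum in place, and at most doubles $T$. It thus involves only the restriction $\tilde w$ of $w_n$ to configurations with a hard momentum and $T\leq2\delta+4\Lambda^\mu$. There $T\leq CS$, so $\|\tilde w\|_T\leq C\|w_n\|_S$. Multiplying Eq.\ \ref{null} in degree $n+1$ by $v$ and integrating,
\[
\|v\|^2=(A_+v,w_{n+2})-(v,A_+\tilde w)-(v,Sw_{n+1}).
\]
By Eq.\ \ref{star}, the right side is at most $C\sqrt n\,m_n\|v\|$. Using Eq.\ \ref{vy} and letting $\epsilon\to0$ completes the proof of Eq.\ \ref{dressed}.

It follows that $J_n=(w_{n+1},A_+w_n)$ converges absolutely, with $|J_n|\leq Cn\,m_n^2$. Multiplying Eq.\ \ref{null} by $w_n$ gives $J_n-J_{n-1}=\|w_n\|_S^2$, with $J_1=0$. Hence
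\[
\sum_{j\leq n}\|w_j\|_S^2\leq Cn\,m_n^2 .
\]
Since $\sum_nm_n^2<\infty$, the right side tends to zero along a subsequence. So $w=0$, and the claim is proved.

Apply the claim to the degree two kernel $b=\sqrt2\,\sigma g|\be\wedge\bp|^2$, for a unit vector $\be$. There are $\varphi\in\cal C$ for which
\[
r=b-(S-A)\varphi
\]
has arbitrarily small norm $\|r\|_{S^{-1}}$. Antisymmetry gives $\|\varphi\|_S\leq\|(S-A)\varphi\|_{S^{-1}}$ on $\cal C$. Therefore $\varphi$ converges in $\|\cdot\|_S$ as $r\to0$, to a limit that does not depend on the approximating sequence. As $(b,\varphi)=\|\varphi\|_S^2+(r,\varphi)$, we may define
\begin{equation}
\nu_*=\lim\,(b,\varphi)=\lim\|\varphi\|_S^2<\infty .
\label{nustar}
\end{equation}
By rotation invariance, $\nu_*$ does not depend on $\be$.

We return to finite $L$. Let $\bk=2\pi\bn/L$ with $\bn$ fixed, and choose $\varphi$ as above for $\be=\bk/k$. Until the final step $\varphi$ is fixed, and constants may depend on it and on $\bn$. Extend each kernel of $\varphi$ continuously and symmetrically to all $p_i\leq\Lambda$. Its values at total momentum $\bk$ define a Wick polynomial $\Phi_\bk$. We do this for one of each pair $\pm\bn$, and set $\Phi_{-\bk}=\Phi_\bk^*$. Separating the degree one part,
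\begin{equation}
(-S+A)(u_\bk+k^{\mu/2}\Phi_\bk)=-a_Lk^\mu u_\bk+k^{\mu/2}R_\bk ,
\label{corr}
\end{equation}
where $a_L=\nu k^{2-\mu}+k^{-\mu/2}(A_+u_\bk,\Phi_\bk)$. The remainder $R_\bk$ is the part of $k^{-\mu/2}A_+u_\bk-(S-A)\Phi_\bk$ of degree at least two. As $L\to\infty$,
\begin{gather*}
a_L\to(b,\varphi),\qquad\|\Phi_\bk\|_S\to\|\varphi\|_S,\\
\|R_\bk\|_{S^{-1}}\to\|r\|_{S^{-1}},
\end{gather*}
and $\|\Phi_\bk\|$ stays bounded.

These are limits of Riemann sums. By Eqs.\ \ref{point} and \ref{soft} the kernels are bounded, and converge locally uniformly outside the null set where some $\bp_i$ or $\bp_i+\bp_j$ has modulus $0$ or $\Lambda$. The weight $1/S$ is harmless, because Eqs.\ \ref{point} and \ref{key} give $|R_\bk|^2/S\leq C(p_1^{\mu-2}+p_1^{-\mu})$, whose sum near the origin is uniformly small.

The time integral of $R_\bk$ is controlled by the forward--backward martingale argument \cite{klo}. Apply It\^o's formula to $S^{-1}R_\bk$ for the process and for its time reversal, whose generator is $-S-A$, and add the results. This expresses $2\int_0^tR_\bk\,dt'$ as a sum of two martingales, each of mean square $2t\|R_\bk\|_{S^{-1}}^2$. Thus
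\[
\Big\langle\Big|\int_0^tR_\bk\,dt'\Big|^2\Big\rangle\leq2t\,\|R_\bk\|_{S^{-1}}^2 .
\]

Set $t=L^\mu\tau$, so that $k^\mu t=\kappa^\mu\tau$, and regard $u_\bk$ as a function of $\tau$. It\^o's formula and Eq.\ \ref{corr} give
\begin{equation}
u_\bk(\tau)-u_\bk(0)=-(b,\varphi)\kappa^\mu\!\int_0^\tau\! u_\bk\,d\tau'+M_\bk+Y_\bk .
\label{ou}
\end{equation}
Here $M_\bk$ is the martingale part of $k^{\mu/2}\Phi_\bk$. The error $Y_\bk$ collects the integral of $k^{\mu/2}R_\bk$ and three terms that vanish in mean square. These are the boundary values of $k^{\mu/2}\Phi_\bk$, the change from $a_L$ to $(b,\varphi)$, and the martingale part of $u_\bk$, of mean square $2\nu k^2t$. Uniformly for bounded $\tau$,
\[
\langle|Y_\bk|^2\rangle\leq2\kappa^\mu\tau\,\|r\|_{S^{-1}}^2+o(1).
\]

It remains to identify the noise. The covariation of $M_\bk$ and $M_{\bk'}^*$ per unit $\tau$ is $(\kappa\kappa')^{\mu/2}Q$, with
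\[
Q=2\nu\sum_\bp p^2\,\frac{\partial\Phi_\bk}{\partial u_\bp}\Big(\frac{\partial\Phi_{\bk'}}{\partial u_\bp}\Big)^{*} .
\]
By translation invariance, $\langle Q\rangle=2\delta_{\bk\bk'}\|\Phi_\bk\|_S^2$. To bound the variance, expand $Q$ by Wick's theorem. A term from degrees $n$ and $n'$ with $j$ contractions has degree $l=n+n'-2-2j$. It contains $j$ free internal momentum sums, so its coefficients are $O(V^{j-(n+n'-2)/2})=O(V^{-l/2})$. For $l\geq1$, momentum conservation leaves $O(V^{l-1})$ monomials. Hence $Q$ has variance $O(1/V)$.

By stationarity, the covariations converge in probability to deterministic linear functions of $\tau$. The martingale central limit theorem \cite{ek} then shows that the $M_\bk$ converge jointly to complex Brownian motions of variance $2\kappa^\mu\|\varphi\|_S^2\tau$. These are independent of the initial values, and of each other apart from $M_{-\bk}=M_\bk^*$.

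Equation \ref{ou} is linear, so $Y_\bk$ changes its solution by $O(\|r\|_{S^{-1}})+o(1)$ in root mean square. Let $L\to\infty$, and then $r\to0$. By Eq.\ \ref{nustar}, the $u_\bk$ converge to stationary Ornstein--Uhlenbeck processes of unit variance and rates $\nu_*\kappa^\mu$. Since $H_\bn=\sigma u_\bk/\kappa$, this is Eq.\ \ref{limit}. The marginals are fixed Gaussians, so also $\rho(\bk,L^\mu\tau)\to e^{-\nu_*\kappa^\mu\tau}$. Comparison with Eq.\ \ref{bounds} gives $\nu_*\geq c>0$, which completes the proof of (iii).

These results bear directly on the assignment of universality classes. Different values of $\mu$ give the same equation for $d=1$, and different dynamic exponents for $d\geq2$. So at most one of them could match the KPZ exponents in a given $d\geq2$, whatever those turn out to be. The fragility is therefore established without numerical input. Given the accepted values for $d=2$, none of them matches. Indeed $\alpha+z=\mu\neq2$, in spite of exact Galilean invariance. For $d\geq3$ the surface is smooth at every coupling, and $z<2$ distinguishes it from the weak coupling phase of Eq.\ \ref{kpz} as well.

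The growth of fluctuations with time also follows. For $d=2$, let $\Delta(t)$ be the mean square of $h(\bx,t)-h(\bx,0)$ in the steady state. Inserting Eq.\ \ref{bounds}, and taking $L\to\infty$ and then $s\to0$,
\begin{align*}
s\int_0^\infty e^{-st}\Delta(t)\,dt&=\frac{2\sigma^2}{V}\sum_\bk\frac{1-s\hat\rho}{k^2}\\
&=\frac{D}{\pi\nu\mu}\ln\frac1s+O(1).
\end{align*}
The growth exponent thus drops from $\beta=1/3$ in $d=1$ to $\beta=0$ in $d=2$.

For $g=0$, the proof of (i) is unchanged. The lower bound in Eq.\ \ref{bounds} holds for every $\mu<2$, and the choice $x=0$ gives $\hat\rho\leq1/(s+\nu k^2)$. Hence $z=2$, which confirms at any coupling the exponents predicted in \cite{jhb} for this case.

Summarizing, we have obtained equations with all the KPZ symmetries that are exactly KPZ for $d=1$, and that provably realize a continuum of other classes in every $d\geq2$. The fractional operator, which is part of the bare equation in \cite{ncc}, is here generated by the dynamics, with a stabilizing sign. Even complete knowledge of the one--dimensional statistics and of the symmetries leaves the two--dimensional dynamic exponent undetermined throughout $0<z<2$.

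The scope of the proof should be kept in mind. It concerns Eq.\ \ref{model}, and does not establish the algebraically rough phase reported in \cite{ncc} for the unstable equation. Statements (ii) and (iii) refer to the steady state at fixed cutoff. The interactions are non--local, and the coefficient $\lambda/3$ is tuned so that the steady state can be computed. Power counting suggests that a small detuning is irrelevant at the fixed point of Eq.\ \ref{limit}, but we have not proved this. It also remains to extend (iii) to $\mu<1$, and to decide whether strictly local interactions with short--range Gaussian noise can display the same fragility.

\end{document}
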